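\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singularities on shell in all dimensions]{Singularities on Shell of Improper Affine Spheres\\ in All Dimensions: Stability and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lagrangian submanifold $L$ of the affine symplectic $2n$-space determines a center-chord and a special improper affine sphere, both singular along $L$. Their stable singularities along $L$, or ``on shell'', were classified by Craizer, Domitrz and Rios for $n\le 2$. We complete this classification. For $n=3$ there are five types, each with one modulus. For $n=4$ the stable singularities correspond bijectively to the projective classes of nonsingular real cubic surfaces. For $n\ge5$ there are none, and we prove that stability gives way to rigidity: at every point of a generic $L$, the singularity on shell determines the germ of $L$ up to an affine map which preserves the symplectic form up to sign.
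\end{abstract}

\maketitle

\section{Introduction}

The graphs of solutions of the Monge-Amp\`ere equation $\det D^2F=\pm1$ are the improper affine spheres (IAS). In even dimensions, symplectic geometry provides two large families of them (\cite{BC}, \cite{CLS}, \cite{CDR1}). The \emph{center-chord} IAS are built from the chords joining two real Lagrangian submanifolds, and the \emph{special} IAS from a complex Lagrangian submanifold.

Craizer, Domitrz and Rios \cite{CDR} attached one IAS of each kind, $\phi_{cc}(L)$ and $\phi_{sp}(L)$, to a single Lagrangian submanifold $L$ of $(\R^{2n},\omega=\sum dq_i\wedge dp_i)$. Both are singular along $L$, and their germs there are called \emph{singularities on shell}. After an affine symplectic transformation, any germ of $L$ has the form
\begin{equation}\label{graph}
L=\{p=\nabla S(q)\},\qquad S=C+S_4+S_5+\cdots,
\end{equation}
where $C$ is a cubic form and $S_d$ is the Taylor term of degree $d$. By \cite[Theorem 1.1]{CDR}, the two singularities on shell have the generating families
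\begin{equation}\label{families}
\begin{split}
G_{cc}(\beta,q,p)&=\tfrac12\big(S(q+\beta)-S(q-\beta)\big)-p\cdot\beta,\\
G_{sp}(\beta,q,p)&=\operatorname{Im}S(q+i\beta)-p\cdot\beta .
\end{split}
\end{equation}
Submanifolds are smooth, and are assumed real analytic whenever their special IAS is mentioned. The families \eqref{families} are odd in $\beta$. Equivalence and stability are always meant in the $\mathbb Z_2$-symmetric sense of \cite{CDR}, recalled in section 2. As in that paper, this covers both the Lagrangian map-germs and their graph-like Legendrian lifts.

The stable singularities on shell are known for curves ($A_{2/2}$, $A_{4/2}$) and for surfaces ($D^\pm_{4/2}$, $D^\pm_{6/2}$, $D^\pm_{8/2}$, $E_{8/2}$). They were found by Domitrz, Manoel and Rios \cite{DMR} for the caustic of $\phi_{cc}(L)$, which is the Wigner caustic, and in \cite{CDR} for both IAS. These results rest on the list of simple odd functions, and no singular odd germ in three or more variables is simple \cite[Theorem 3.13]{DMR}. However, a germ with moduli may still have a stable deformation of the form \eqref{families}. Our first theorem settles all the remaining dimensions. A cubic form is called \emph{nonsingular} if it has no critical point in $\C^n\setminus\{0\}$.

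\begin{theorem}\label{main1}
The singularity on shell of $\phi_{cc}(L)$ is stable if and only if that of $\phi_{sp}(L)$ is stable. For each of the two kinds of IAS the following holds.
\begin{enumerate}
\item For $n=3$, the stable singularities on shell are exactly those generated by the six-parameter odd versal deformations of the germs $f$ in Table \ref{table}. All of them occur, and different types, signs or values of $a$ give inequivalent singularities.
\item For $n=4$, the singularity on shell is stable if and only if $C$ is nonsingular and the twenty cubic forms $\beta_j\,\partial_iC(\beta)$, $\partial_lS_4(\beta)$ are linearly independent. The assignment $L\mapsto\{C=0\}$ induces a bijection from the equivalence classes of stable singularities on shell onto the real projective classes of nonsingular real cubic surfaces.
\item For $n\geq5$, no singularity on shell is stable.
\end{enumerate}
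\end{theorem}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l|l|l}
type & $f(x,y,z)$ & range & $e_j$ & $h$\\ \hline
$P_{8/2}$ & $x^3+y^3+z^3+axyz$ & $a\ne-3$ & $xyz$ & $x^2yz$\\
$P^\pm_{10/2}$ & $x^3+z(x^2\pm y^2)+az^5$ & $a\neq0$ & $z^3,z^5$ & $z^4+xz^5$\\
$P^\pm_{12/2}$ & $x^3+z(x^2\pm y^2)+az^7$ & $a\neq0$ & $z^3,z^5,z^7$ & $z^4+xz^5+yz^7$\\
$R^{\pm,\pm}_{12/2}$ & $x^3+x(\pm y^2\pm z^2)+ay^5$ & $a>0$ & $y^3,z^3,y^5$ & $y^4+z^4+xy^5$\\
$Q^\pm_{12/2}$ & $x^2z+y^3\pm z^5+ayz^4$ & $a\in\R$ & $z^3,yz^2,yz^4$ & $yz^3+xyz^4$
\end{tabular}
\medskip
\caption{The case $n=3$. A miniversal odd deformation of $f$ is $f+\lambda_1x+\lambda_2y+\lambda_3z+\sum_j\lambda_{3+j}e_j$. The generating function $S=f+h$ gives a stable center-chord singularity of type $f$. The two signs in the fourth row are independent.}\label{table}
\end{table}

The names follow the convention of \cite{DMR}: forgetting the symmetry, these germs lie in Arnold's classes $P_8$, $T_{3,3,5}$, $T_{3,3,7}$, $T_{3,5,5}$ and $Q_{12}$ (\cite{AGV}).

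Part (3) leaves open how to classify the singularities of a generic $L$ when $n\geq5$. Our second theorem answers this: the germ of $L$ itself is a complete invariant. Let $J^k$ be the space of polynomials in $n$ variables with terms of degrees $3,\dots,k$. Let $j^k_qS\in J^k$ be the Taylor polynomial of $S$ at $q$ with the terms of degree at most $2$ removed.

\begin{theorem}\label{main2}
Let $n\geq5$. There are an integer $k$ and a proper algebraic subset $Z\subset J^k$ with the following property. Let $L$ be a germ \eqref{graph} such that $\partial_1C,\dots,\partial_nC$ are linearly independent and $j^k_qS\notin Z$ for a dense set of $q$ near $0$. Let $L'\subset\R^{2n}$ be an arbitrary Lagrangian germ.
\begin{enumerate}
\item The singularities on shell of $\phi_{cc}(L)$ and $\phi_{cc}(L')$ are equivalent if and only if $L'=\mathcal A(L)$ for an affine map $\mathcal A$ with $\mathcal A^*\omega=\pm\omega$. The same holds for $\phi_{sp}$.
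\item A singularity on shell of $L$ of one kind is never equivalent to a singularity on shell of $L'$ of the other kind.
\end{enumerate}
If $U\subset\R^n$ is open, then for $S$ in a residual subset of $C^\infty(U)$ the hypothesis on $L$ holds at every point.
\end{theorem}

The set $Z$ will contain all jets with singular $C$, so the single condition $j^k_0S\notin Z$ implies the hypothesis. Some hypothesis on $L$ is necessary, see Example \ref{torus}. The threshold $n=5$ has a geometric meaning. When $C$ is nonsingular, a general point near $L$ is the midpoint of $2^{n-1}$ short complex chords, and the proof of rigidity works exactly when this number exceeds the number $2n$ of parameters.

The form $C$ was studied as an affine symplectic invariant by McKay \cite{McKay}. The count behind Theorem \ref{main1}(3) refines the one in \cite[Theorem 3.13]{DMR}, and our normal forms are obtained by the usual degree-by-degree method, as in \cite{AGV} and \cite{DMR}.

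The plan of the paper is the following. Section 2 reduces stability to an algebraic condition on $S$. Section 3 classifies the odd germs of small codimension. In section 4 we realize them on shell, prove Theorem \ref{main1} and locate the unstable points of a generic $L$. In section 5 we deduce Theorem \ref{main2} from a dimension estimate, Theorem \ref{estimate}, which is proved in section 6.

\section{Odd generating families for the two canonical IAS}

\subsection{Equivalence, stability and versality}

\begin{notation}
For $d$ odd, $\M^d$ is the space of odd smooth germs $(\R^n,0)\to\R$ of order at least $d$. It is generated, over the ring of even germs, by the monomials of degree $d$. Terms of order at least $d$ are written $O(d)$. A vector field is odd if its components are odd. For $f\in\M^3$, with Taylor terms $f_3,f_5,\dots$, put
$$Tf=\{v(f): v\text{ an odd vector field}\},\qquad N_f=\M^3/Tf .$$
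\end{notation}

\begin{definition}
Two odd germs are \emph{equivalent} if they differ by an odd diffeomorphism-germ. Two families $G(\beta,\lambda)$, $G'(\beta,\lambda)$, odd in $\beta$, are \emph{equivalent} (fibred $\RR^{odd}$-equivalent) if $G=G'\circ\Psi$ for a diffeomorphism-germ $\Psi(\beta,\lambda)=(B(\beta,\lambda),\varphi(\lambda))$ fixing $0$, with $B$ odd in $\beta$.
\end{definition}

We use the following known facts. The first is \cite[Theorem 4.17]{CDR}, the second combines \cite[Corollary 4.18, Theorem 4.20]{CDR} with \cite[Theorem 3.9]{DMR}, and the third is the uniqueness of versal deformations \cite{Damon}.

\begin{theorem}\label{known}
\begin{enumerate}
\item Two $\mathbb Z_2$-symmetric Lagrangian map-germs are related by a fibred symplectomorphism commuting with the reflection in the fibres if and only if their odd generating families are equivalent.
\item Such a map-germ is stable if and only if its odd generating family $G$ is an odd versal deformation of $f=G(\cdot,0)$. This holds if and only if $Tf$ and the germs $\partial G/\partial\lambda_l(\cdot,0)$ together span $\M^1$ over $\R$.
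\item Odd versal deformations of equivalent germs, with the same number of parameters, are equivalent.
\end{enumerate}
\end{theorem}

Thus two stable singularities on shell are equivalent if and only if the germs $G(\cdot,0)$ are. We call the class of this germ the \emph{type} of the singularity.

\subsection{The stability condition}

For an odd power series $u$, put $\sigma u(\beta)=-iu(i\beta)$. This involution multiplies the term of degree $d$ by $(-1)^{(d-1)/2}$. It is the substitution by which the two kinds of IAS are compared in \cite[Lemma 5.1]{CDR}.

\begin{proposition}\label{criterion}
Write $S=f+h$, with $f$ odd and $h$ even. Each of the families $G_{cc}$, $G_{sp}$ is stable if and only if $\partial_1h,\dots,\partial_nh$ span $N_f$. Their types are $f$ and $\sigma f$, respectively.
\end{proposition}

\begin{proof}
At $q=p=0$ we have $G_{cc}=f$, $\partial G_{cc}/\partial p_l=-\beta_l$ and $\partial G_{cc}/\partial q_l=\partial_lh\in\M^3$. This proves the claim for $G_{cc}$. For $G_{sp}$ the corresponding germs are $\sigma f$, $-\beta_l$ and $\sigma(\partial_lh)$. By Nakayama's lemma versality can be checked on Taylor series, and there $\sigma(Tf)=T(\sigma f)$, because $\sigma(v(f))=(\sigma v)(\sigma f)$.
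\end{proof}

\subsection{Cubic forms}\label{cubics}

Let $H_d$ be the space of real forms of degree $d$ in $\beta$. For a cubic form $C$, let $I_d$ be the part of degree $d$ of the ideal $(\partial_1C,\dots,\partial_nC)$, and put $K_d=H_d/I_d$.

If $C$ is nonsingular, its partial derivatives form a regular sequence, which has the following standard consequences (cf. \cite[Section 5]{AGV}). We have $\dim K_d=\binom nd$, the Hessian determinant spans $K_n$, and the product $K_d\times K_{n-d}\to K_n$ is a perfect pairing. The ring $\R[\beta]$ is a free module over the polynomial ring $\R[\nabla C]$, and any homogeneous lift of a basis of $\bigoplus K_d$ is a basis of it. A general fibre of $\nabla C:\C^n\to\C^n$ has $2^n$ points.

The cubic form of $L$ at the point $\alpha(q)=(q,\nabla S(q))$ is $C_q=j^3_qS$. Its coefficients are
\begin{equation}\label{tensor}
c_{ijk}=\partial_i\partial_j\partial_kS=\omega(\partial_k\alpha,\partial_i\partial_j\alpha).
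\end{equation}
Since $L$ is Lagrangian, the last expression defines a tensor on $L$. It is preserved by affine symplectic maps (cf. \cite{McKay}).

\section{Odd function-germs of small codimension}

By Proposition \ref{criterion}, stability requires $\dim N_f\le n$. In this section $f\in\M^3$ and $C=f_3$.

\subsection{A lower bound and a determinacy criterion}

\begin{lemma}\label{bound}
We have $\dim N_f\geq\binom n3+\dim K_5$. Let $\Sigma\subset\C P^{n-1}$ be the scheme defined by the $\partial_iC$. Then $\dim K_5\ge1$ if $\Sigma$ is nonempty, and $\dim K_5\geq3$ if $\Sigma$ contains a subscheme of length $3$.
\end{lemma}

\begin{proof}
Modulo $\M^7$, the space $Tf$ is spanned by $I_5$ and the $n^2$ germs $\beta_j\partial_if$. Since $\dim H_3-n^2=\binom n3$, the inequality follows. The forms in $I_5$ vanish on $\Sigma$, and a scheme of length at most $3$ imposes independent conditions on quintics.
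\end{proof}

The next lemma is the usual determinacy criterion, in its odd form.

\begin{lemma}\label{det}
Let $d\geq3$ be odd. Suppose that every element of $H_{d+2}$ equals $v(f)+O(d+4)$ for some odd vector field $v$ of order at least $3$. Then $\M^{d+2}\subset Tf$, and $f$ is equivalent to its $d$-jet.
\end{lemma}

\begin{proof}
For $u\in\M^{d+2}$, the hypothesis holds for $f+tu$ with the same vector fields. Apply Nakayama's lemma over the ring of germs in $(\beta,t)$ at $(0,t_0)$ which are even in $\beta$. It shows that each element of $\M^{d+2}$ has the form $v_t(f+tu)$, with $v_t$ odd and smooth in $t$. The flow of a solution of $v_t(f+tu)=-u$ trivializes the family near $t_0$, and $[0,1]$ is connected.
\end{proof}

If $v$ is homogeneous of odd degree $d-2\geq3$, the substitution $\beta\mapsto\beta+v(\beta)$ adds $v(C)$ to $f_d$ and does not affect lower terms. Hence $f_5,f_7,\dots$ may be successively reduced modulo $I_5,I_7,\dots$.

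\subsection{Germs in three variables}

\begin{theorem}\label{three}
Let $n=3$. Then $\dim N_f\le3$ if and only if $f$ is equivalent to a germ in Table \ref{table}. This germ is unique, and for it the monomials $e_j$ form a basis of $N_f$, and also of the graded space associated with the filtration of $N_f$ by order.
\end{theorem}

\begin{proof}
By Lemma \ref{bound} we may assume that $\Sigma$ has length at most $2$. The curve $C=0$ is then nonsingular, or has one node, two nodes (a conic and a transversal line), or one cusp. The real normal forms of ternary cubics used below are classical, see \cite[Section 6]{McKay}. Over $\C$ the three singular forms are
\begin{equation}\label{complex}
xyz+x^3+y^3,\qquad xyz+x^3,\qquad x^2z+y^3 .
\end{equation}
Multiplying their partial derivatives by $x,y,z$, one finds that for $d=3$, and hence for all $d\geq3$, the space $I_d$ is spanned by all monomials except, respectively,
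\begin{equation}\label{monomials}
z^d;\qquad y^d,\ z^d;\qquad z^d,\ yz^{d-1}.
\end{equation}
In the first two cases, $I_d$ is thus the space of forms vanishing at the nodes. Moreover, if $v$ is a polynomial vector field and $\zeta\neq0$ is a critical point of $C$, then
\begin{equation}\label{radial}
v(C)=0\quad\Longrightarrow\quad v(\zeta)\in\C\zeta .
\end{equation}
Indeed, the flow of $v$ preserves the critical set of $C$, which is a finite union of lines.

\smallskip\noindent\emph{Nonsingular cubic.}
Here $K_5=0$. By Lemma \ref{det}, $f$ is equivalent to $C$ and $N_f=K_3$. The real curve has a unique Hesse form $x^3+y^3+z^3+axyz$, $a\ne-3$ (\cite{BM}), and a real factor in front of a cubic form is absorbed by a dilation. The Hessian is congruent to $8(27+a^3)xyz$ modulo $I_3$, so $xyz$ spans $K_3$.

\smallskip\noindent\emph{One node.}
We may take $C=x^3+z(x^2\pm y^2)$, $\zeta=(0,0,1)$ and
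$$f=C+a_5z^5+a_7z^7+O(9).$$
If $a_5=a_7=0$, then modulo $\M^{11}$ the space $Tf$ is spanned by nine germs and $I_5,I_7,I_9$, so $\dim N_f\geq4$.

Otherwise let $d$ be the first index with $a=a_d\ne0$. The cubic field
$$z\big(-xz\,\partial_x+3x^2\partial_y+(z^2-9xy)\partial_z\big)$$
annihilates $xyz+x^3+y^3$ and is nonzero at the node. Passing to the real coordinates and taking a real or imaginary part, we get by \eqref{radial} a real cubic field $v$ with $v(C)=0$ and $v(\zeta)=\zeta$. Then $v(f)=a\,v(z^d)+O(d+4)$, and $v(z^d)$ does not vanish at $\zeta$. This form and $I_{d+2}$ span $H_{d+2}$, so Lemma \ref{det} reduces $f$ to $C+az^d$. The nine forms $\beta_j\partial_iC$ are independent, so $z^3,z^5,\dots,z^d$ is a basis as claimed.

The sign is an invariant of $C$, and $d$ is determined by $\dim N_f$. Suppose that $(C+az^d)\circ\Phi=C+a'z^d$, and write $\Phi=g\circ(\mathrm{id}+w+O(5))$, with $g$ linear and $w$ cubic. An automorphism of $xyz+x^3+y^3$ permutes $x,y$ up to cube roots of unity, and so multiplies $\zeta$ by a cube root of unity. Since $g$ is real, $g\zeta=\zeta$. For $d=5$, evaluating the quintic terms at $\zeta$ gives $a'=a$. For $d=7$, the quintic terms give $w(C)=0$. By \eqref{radial}, $\Phi(t\zeta)=(t+ct^3)\zeta+O(t^5)$ for some $c$. Hence $C(\Phi(t\zeta))=O(t^{11})$, and again $a'=a$.

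\smallskip\noindent\emph{Two nodes or a cusp.}
Now $\dim K_d=2$ for $d\geq3$. Suppose first that $f_5$ vanishes at a singular point $\zeta$. Consider the image of $Tf$ in $H_3\oplus H_5\oplus K_7$, a space of dimension $33$. Linear fields contribute at most $9$ dimensions. Cubic fields contribute at most $\dim I_5+1=20$, because $v(C)=0$ implies $v(f_5)(\zeta)=0$, by \eqref{radial}. Fields of higher order contribute nothing. Hence $\dim N_f\geq4$.

Suppose now that $f_5$ vanishes at no singular point. The linear fields annihilating $C$ are the multiples of a single field $V$, which preserves $I_5$. In the coordinates \eqref{complex}, and modulo $I_5$, we have
$$
\begin{array}{llll}
V=y\partial_y-z\partial_z,& f_5\equiv ay^5+bz^5,& Vf_5\equiv5ay^5-5bz^5,& ab\ne0,\\[2pt]
V=x\partial_x-2z\partial_z,& f_5\equiv bz^5+ayz^4,& Vf_5\equiv-10bz^5-8ayz^4,& b\neq0,
\end{array}
$$
for two nodes and for the cusp, respectively. By \eqref{monomials}, the quadratic multiples of $Vf_5$ span $K_7$ in both cases. So Lemma \ref{det} applies with $d=5$. The graded space of $N_f$ is $K_3\oplus(K_5/\R\,Vf_5)$, of dimension $3$. The equivalence classes correspond to the orbits of $[f_5]\in K_5$ under the real linear automorphisms of $C$.

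For the cusp these automorphisms are $(x,y,z)\mapsto(tx,y,t^{-2}z)$. They send $(b,a)$ to $(t^{-10}b,t^{-8}a)$. We can make $b=\pm1$, and then $a$ is an invariant. This gives the last row of the table.

For two nodes, $C=x^3+x\rho(y,z)$ with $\rho$ a nondegenerate real quadratic form. Linear equivalences between such cubics fix $x$ and are isometries in $(y,z)$. Taking fifth roots of the values of $f_5$ at the nodes, we write $[f_5]=[\ell^5]$, where $\ell(y,z)$ is a real linear form vanishing at neither node. It is unique if the nodes are real, and unique up to rotations of order $5$ if they are conjugate. The pair $(\rho,\ell)$ is linearly equivalent to exactly one pair $(\pm y^2\pm z^2,a^{1/5}y)$ with $a>0$. In these coordinates $y^3,z^3$ is a basis of $K_3$, and $y^5,y^4z$ is a basis of $K_5$. Since $Vf_5$ is a nonzero multiple of $y^4z$, we obtain the fourth row.
\end{proof}

\section{Realization of the stable singularities on shell}

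The first assertion of Theorem \ref{main1} is contained in Proposition \ref{criterion}. Part (3) follows from Lemma \ref{bound}, since $\binom n3>n$ for $n\geq5$. For the other two parts, the point is that $N_f$ must be spanned by the partial derivatives of a \emph{single} even function.

\subsection{Lagrangian threefolds}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
By Theorem \ref{three}, the type of a stable singularity on shell is exactly one of the germs in Table \ref{table}. Conversely, take $f$ and $h$ from one row. Up to nonzero factors, every $e_j$ is the term of lowest order of one of $\partial_xh,\partial_yh,\partial_zh$. Hence these derivatives span $N_f$, and $S=f+h$ gives a stable center-chord singularity of type $f$.

The same $S$ gives a stable special singularity of type $\sigma f$, which is equivalent to $\sigma f(-\beta)=f_3-f_5+f_7$. The passage from $f$ to this germ is the permutation
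\begin{equation}\label{swap}
P^\pm_{10/2}(a)\leftrightarrow P^\pm_{10/2}(-a),\qquad Q^\pm_{12/2}(a)\leftrightarrow Q^\mp_{12/2}(-a),
\end{equation}
the other types being fixed (in the fourth row, change the sign of $y$). So all types occur for special IAS as well.
\end{proof}

\subsection{Lagrangian fourfolds}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
If $\dim N_f\le4$, then $C$ is nonsingular by Lemma \ref{bound}. If $C$ is nonsingular, then $K_5=0$. By Lemma \ref{det}, $f$ and $\sigma f$ are then equivalent to $C$, and $N_f=K_3$. As $\dim H_3=20$, Proposition \ref{criterion} gives the stated criterion. By Theorem \ref{known}(3), two stable singularities are equivalent exactly when their cubic forms are linearly equivalent.

It remains to realize every nonsingular $C$. On each $H_d$ use the positive definite apolar product $\langle u,w\rangle=u(\partial)w$, for which $\langle\beta_lu,w\rangle=\langle u,\partial_lw\rangle$. Since $\dim K_4=1$, there is a quartic $F\ne0$ with $F^\perp=I_4$. Each $\partial_lF$ is orthogonal to $I_3$. If $\sum t_l\partial_lF=0$, then $(\sum t_l\beta_l)H_3\subset I_4$, and $t=0$ because the pairing $K_1\times K_3\to K_4$ is perfect. So the $\partial_lF$ form a basis of $I_3^\perp$, and $S=C+F$ is as required.
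\end{proof}

\subsection{Unstable points of a generic Lagrangian submanifold}

\begin{corollary}\label{generic}
For generic $L$, the set of points at which the singularity on shell is unstable is discrete if $n=3$, and closed and nowhere dense if $n=4$. In both dimensions there are $L$ whose unstable points cannot be removed by a small perturbation.
\end{corollary}

\begin{proof}
Let $n=4$. By Theorem \ref{main1}(2), the unstable jets form a proper algebraic subset of $J^4$, and Thom's transversality theorem applies. We have $C_q=C+\sum q_l\partial_lS_4+O(|q|^2)$. Choose $C$ with exactly one node, and $\partial_1S_4$ transversal at $C$ to the discriminant hypersurface. Then the discriminant of $C_q$ changes sign, and so it has a zero after any small perturbation.

Let $n=3$. By the proof of Theorem \ref{three}, stability is an open semialgebraic condition on the $8$-jet. We claim that its complement has codimension at least $3$. The cubics with one node have codimension $1$, those with two nodes or a cusp have codimension $2$, and the other singular cubics have codimension at least $3$. In the first two cases, $\dim N_f>3$ imposes respectively two further conditions and one further condition. So it suffices to fix $f$ in the table and count conditions on the even part $h$ of $S$.

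For $P_{8/2}$, instability means that $\langle S_4,\beta_lF\rangle=0$ for $l=1,2,3$, where $F$ spans $I_3^\perp$. These are three independent conditions. For $P^\pm_{10/2}$, the classes of the $\partial_lh$ form a $3\times2$ matrix with columns $\nabla S_4(\zeta)$ and $\nabla S_6(\zeta)$, up to terms linear in $S_4$ in the second column. This matrix is arbitrary, so its rank drops in codimension $2$. The other three types have codimension $2$, and instability is the vanishing of a determinant which, by Table \ref{table}, is not identically zero. This proves the claim, and transversality gives discreteness.

Finally, near a point of type $P_{8/2}$ the Hesse parameter $a(q)$ of $C_q$ is smooth, and the unstable points are its critical points. For
$$S=x^3+y^3+z^3+xyz(x^2+y^2+z^2)$$
we have $a(q)=3|q|^2+O(|q|^4)$, and this nondegenerate critical point persists.
\end{proof}

\section{Rigidity of singularities on shell}

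From now on $n\geq5$. We begin with an example which shows that rigidity cannot hold for every $L$.

\begin{example}\label{torus}
Let $S=\sum s_i(q_i)$, with $s_i'''(0)\ne0$. Each family \eqref{families} is a sum of $n$ versal deformations of $A_{2/2}$ in separate variables, so it is equivalent to $\sum(\beta_i^3-p_i\beta_i)$. Thus a product of circles and a product of parabolas have equivalent singularities on shell. Their germs are not affinely equivalent, since only one has compact Zariski closure.
\end{example}

\subsection{Regular jets}

\begin{definition}\label{regular}
Let $c$ be the symmetric trilinear form of $C$. The $4$-jet $C+S_4$ is \emph{regular} if:
\begin{enumerate}
\item[(R1)] $C$ is nonsingular;
\item[(R2)] the cubic forms $\kappa_i=\partial_iS_4$ are linearly independent in $K_3$;
\item[(R3)] every matrix $U$ such that $c(UX,Y,W)$ is symmetric in $X,Y,W$ is scalar;
\item[(R4)] every homogeneous quadratic map $\gamma:\R^n\to\R^n$ such that $\sum\partial_iC\,d\gamma^i$ is closed equals $s\nabla C$ for a symmetric matrix $s$.
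\end{enumerate}
\end{definition}

Condition (R3) says that the center of $C$, in the sense of Harrison \cite{Harrison}, is trivial. Being linear in $U$, it holds for complex matrices as soon as it holds for real ones.

\begin{lemma}\label{open}
The regular jets form a nonempty Zariski open subset of $J^4$.
\end{lemma}

\begin{proof}
Condition (R1) is Zariski open. Given (R1), each of the other conditions says that a linear system has the largest possible rank, because scalar matrices and the maps $s\nabla C$ are always solutions. As $J^4$ is irreducible, it suffices to attain each of these ranks in a separate example.

For (R2), take $C=\sum\beta_i^3$ and let $S_4$ be the fourth elementary symmetric polynomial. The squarefree monomials form a basis of $K_3$. If $\sum t_i\kappa_i=0$ in $K_3$, then every sum of three distinct $t_i$ equals the sum of all of them. So the $t_i$ are equal, and then zero.

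For (R4), take the same $C$. If $\sum\partial_iC\,d\gamma^i$ is closed, then $\sum\gamma^id(\partial_iC)=du$ for a quartic form $u$, with $\partial_iu=6\beta_i\gamma^i$. No monomial of $u$ has an exponent equal to $1$. So $u$ is a quadratic form in the $\beta_i^2$, which gives $\gamma=s\nabla C$.

For (R3), take $C=\frac16\beta_1^3+\frac12\beta_1\sum_{j>1}\beta_j^2$. The Hessian matrices of the $\partial_jC$ are the identity and the matrices $E_{1j}+E_{j1}$, $j>1$. Hence $U$ is symmetric and commutes with the latter, which generate the full matrix algebra.
\end{proof}

\subsection{The cubic tensor determines $L$}

The next statement is analogous to the classical rigidity theorems for hypersurfaces. Primes denote the objects attached to a second germ $L'$ of the form \eqref{graph}.

\begin{proposition}\label{bonnet}
Suppose that $j^4_0S$ is regular, and that a diffeomorphism-germ $\psi$ of $(\R^n,0)$ satisfies $C_q(\beta)=C'_{\psi(q)}(d\psi(q)\beta)$. Then $\alpha'\circ\psi=\mathcal A\circ\alpha$ for a linear symplectic map $\mathcal A$.
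\end{proposition}

\begin{proof}
Lower indices of $\psi$ denote partial derivatives, and repeated indices are summed. Define $\Gamma$ by $\psi^a_{il}=\psi^a_r\Gamma^r_{il}$. Differentiate the hypothesis $c_{ijk}=(c'_{abe}\circ\psi)\psi^a_i\psi^b_j\psi^e_k$ with respect to $q_l$. As the fourth derivatives of $S$ and $S'$ are symmetric, the expression
$$\Gamma^r_{il}c_{rjk}+\Gamma^r_{jl}c_{irk}+\Gamma^r_{kl}c_{ijr}$$
is symmetric in $i,j,k,l$. For fixed $q$, its contraction with $\beta_i\beta_j\beta_k\,d\beta_l$ is therefore closed. This contraction is $6\sum\partial_rC_q\,d\gamma^r$, where $\gamma^r=\frac12\Gamma^r_{il}\beta_i\beta_l$. Regularity persists near $0$, so (R4) gives $\Gamma^r_{il}=s^{rt}c_{til}$ with $s(q)$ symmetric. The matrix $s(q)$ is unique by (R1), hence smooth. With $Y^{at}=\psi^a_rs^{rt}$ we get
\begin{equation}\label{hess}
\psi^a_{il}=Y^{at}c_{til}.
\end{equation}

Differentiating \eqref{hess}, we see that $(\partial_jY^{at})c_{til}$ is symmetric in $j,i,l$. By (R3), $\partial_jY^{at}=\mu^a\delta^t_j$ for some functions $\mu^a$. Now $Y^{at}\psi^b_t$ is symmetric in $a,b$, and so is its derivative
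$$\mu^a\psi^b_j+Y^{at}Y^{br}c_{rtj}.$$
Thus $\mu^ad\psi^b=\mu^bd\psi^a$, which forces $\mu=0$. So $Y$ is constant, and \eqref{hess} integrates to
$$\psi(q)=A\big(q+s(0)\nabla S(q)\big),\qquad A=d\psi(0).$$
The map $\mathcal A(q,p)=\big(A(q+s(0)p),(A^{-1})^{\mathsf T}p\big)$ is symplectic. It sends $L$ to a germ of the form \eqref{graph} and induces $\psi$ on the $q$-coordinates. By the invariance of \eqref{tensor}, the generating function of $\mathcal A(L)$ has the same third derivatives as $S'$, so it equals $S'$.
\end{proof}

\subsection{Exceptional jets}

Use the parameters $q$ and $\lambda=p-\nabla S(q)$. Write $G^\eps_S$ for the center-chord family if $\eps=1$ and for the special family if $\eps=-1$. Its Taylor expansion in $\beta$ is
\begin{equation}\label{D}
G^\eps_S=D_\eps S(q,\beta)-\lambda\cdot\beta,\qquad
D_\eps S=\sum_{l\geq3\text{ odd}}\frac{\eps^{(l-1)/2}}{l!}\,(\beta\cdot\partial)^lS(q).
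\end{equation}
Consider an equivalence
\begin{equation}\label{equiv}
G^\eps_S=G^{\eps'}_{S'}\circ\Psi,\qquad \Psi=\big(B(\beta,q,\lambda),Q(q,\lambda),\Lambda(q,\lambda)\big).
\end{equation}
The terms linear in $\beta$ show that $\Lambda(q,0)=0$. So $\psi(q)=Q(q,0)$ is a diffeomorphism-germ. Put
$$b(q)=\frac{\partial B}{\partial\beta}(0,q,0),\qquad T(q)=d\psi(q)^{-1}b(q)\in GL_n(\R).$$
The cubic terms of \eqref{equiv} at $\lambda=0$ give
\begin{equation}\label{cubicterms}
\eps\,C_q(\beta)=\eps'\,C'_{\psi(q)}\big(d\psi(q)T(q)\beta\big).
\end{equation}
To apply Proposition \ref{bonnet}, we need $T=\pm I$.

Give weight $1$ to $\beta$ and $q$, and weight $2$ to $\lambda$. The operator $D_\eps$ preserves degrees, and composition with $\Psi$ does not lower weights. So \eqref{equiv}, taken modulo terms of weight greater than $k$, involves only the $k$-jets of $S$, $S'$ and $\Psi$.

\begin{definition}\label{exceptional}
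Let $k\geq4$. A jet $S\in J^k$ with regular $4$-jet is \emph{exceptional} if there are signs $\eps,\eps'$, a jet $S'\in J^k$ and a polynomial map $\Psi$ of degree at most $k$ such that:
\begin{enumerate}
\item $\Psi$ has the form shown in \eqref{equiv}, $\Psi(0)=0$, $d\Psi(0)$ is invertible, $B$ is odd in $\beta$ and $\Lambda(q,0)=0$;
\item $G^\eps_S\equiv G^{\eps'}_{S'}\circ\Psi$ modulo terms of weight greater than $k$;
\item $\eps\neq\eps'$ or $T(0)\neq\pm I$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{estimate}
Let $n\geq5$ and $k\geq2^{n+2}$. The exceptional jets form a semialgebraic subset of $J^k$ of dimension at most
$$2\left[\binom{n+k}{n}-\binom{n+k-2^{n+2}}{n}\right].$$
\end{theorem}

The proof is postponed to section \ref{proof}.

\begin{proof}[Proof of Theorem \ref{main2}]
The bound in Theorem \ref{estimate} is a polynomial of degree $n-1$ in $k$, while $\dim J^k$ has degree $n$. Fix $k$ so large that the bound is less than $\dim J^k$. Let $Z$ be the union of the Zariski closure of the exceptional jets and the set of jets whose $4$-jet is not regular. Zariski closure preserves the dimension of a semialgebraic set \cite[Section 2.8]{BCR}, so by Lemma \ref{open} $Z$ is a proper algebraic subset.

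Let $L$ satisfy the hypothesis and suppose that \eqref{equiv} holds. The operator $D_\eps$ commutes with translations in $q$ and annihilates polynomials of degree at most $2$. So we may apply Definition \ref{exceptional} to the germ of $\Psi$ at any point $(0,q,0)$. If $j^k_qS\notin Z$, we obtain $\eps=\eps'$ and $T(q)=\pm I$. This proves (2).

By density and continuity, $T\equiv I$ or $T\equiv-I$ near $0$. In the second case replace $S'$ by $-S'$, that is, apply $(q,p)\mapsto(q,-p)$ to $L'$. Then \eqref{cubicterms} gives $C_q(\beta)=C'_{\psi(q)}(d\psi(q)\beta)$. Proposition \ref{bonnet} shows that $\alpha'\circ\psi=\mathcal A\circ\alpha$ near each point of a dense open set, with an affine symplectic map $\mathcal A$ which might depend on the point.

Since the $\partial_iC$ are independent, some $2n$ of the first and second derivatives of $\alpha$ form a basis of $\R^{2n}$ at all points near $0$. The linear part of $\mathcal A$ sends them to the corresponding derivatives of $\alpha'\circ\psi$. Hence $\mathcal A$ extends to a smooth function of $q$ on a whole neighborhood of $0$. Its derivative vanishes on a dense set, so it is constant. This proves the ``only if'' part of (1).

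Conversely, both constructions commute with affine symplectic maps, whose tangent lifts are equivalences in the sense of Theorem \ref{known}(1). For the map $(q,p)\mapsto(q,-p)$ we have $G^\eps_{-S}(-\beta,q,-\lambda)=G^\eps_S(\beta,q,\lambda)$. These maps generate all affine maps with $\mathcal A^*\omega=\pm\omega$.

Finally, the cubic forms with dependent partial derivatives have codimension at least $\binom{n+1}2-(n-1)>n$. By Thom's theorem, for generic $S$ the map $q\mapsto j^k_qS$ avoids them and is transversal to the strata of $Z$. The preimage of $Z$ is then nowhere dense.
\end{proof}

\section{Proof of Theorem \ref{estimate}}\label{proof}

We linearize the congruence in Definition \ref{exceptional}, and show that the leading terms of its solutions satisfy a nontrivial differential equation of bounded order.

Fix a regular $4$-jet, and let $M\subset\R[q,\beta]$ be the module over $\R[q,\nabla C(\beta)]$ generated by the $2n$ polynomials $\beta_i$, $\kappa_i(\beta)$. By (R1), (R2) and section \ref{cubics}, it is free on these generators. It is graded by the degrees in $q$ and in $\beta$ separately.

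\begin{lemma}\label{deck}
If $U\in GL_n(\C)$ and $\nabla C\circ U=\nabla C$, then $U=\pm I$.
\end{lemma}

\begin{proof}
Polarization gives $c(UX,UY,W)=c(X,Y,W)$, and hence
$$c(UX,Y,W)=c(X,U^{-1}Y,W).$$
The left side is symmetric in $Y,W$ and the right side in $X,W$. By (R3), $U$ is scalar, and then $U^2=I$.
\end{proof}

\begin{lemma}\label{pde}
Let $T\in GL_n(\R)$, and assume that $\eps\ne\eps'$ or $T\neq\pm I$. There is a nonzero homogeneous complex polynomial $\Delta$, of degree at most $2^{n+2}$, such that $\Delta(\partial)\eta=\Delta(\partial)\tilde\eta=0$ for all polynomials $\eta(q),\tilde\eta(q)$ satisfying
\begin{equation}\label{graded}
D_\eps\eta(q,\beta)-D_{\eps'}\tilde\eta(q,T\beta)\in M .
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau=1$ if $\eps=\eps'$ and $\tau=i$ otherwise, and let $U=\tau T$. In both cases $U\neq\pm I$. Separating degrees in $\beta$ in \eqref{graded}, we get
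\begin{equation}\label{eachl}
(\beta\cdot\partial)^l\eta-\tau^{-1}(U\beta\cdot\partial)^l\tilde\eta\in M\otimes\C,\qquad l=3,5,7,\dots
\end{equation}

By Lemma \ref{deck}, the set $\{\beta\in\C^n:\nabla C(U\beta)=\nabla C(\beta)\}$ has dimension less than $n$. So a general fibre of $\nabla C$ avoids it. Write such a fibre as $\{\pm\beta^1,\dots,\pm\beta^m\}$, where $m=2^{n-1}$. No point $U\beta^\nu$ lies in this fibre, so the $4m$ points $\pm\beta^\nu$, $\pm U\beta^\nu$ are distinct.

Since $n\geq5$, we have $m>2n$. Hence there is $r\in\C^m\setminus\{0\}$ with
$$\sum_\nu r_\nu\beta^\nu_i=\sum_\nu r_\nu\kappa_i(\beta^\nu)=0,\qquad i=1,\dots,n.$$
As $\nabla C$ is constant on the fibre, the map $u\mapsto\sum r_\nu u(q,\beta^\nu)$ annihilates $M\otimes\C$. Applied to \eqref{eachl}, it gives
\begin{equation}\label{system}
P_l(\partial)\eta=\tilde P_l(\partial)\tilde\eta,
\end{equation}
where
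$$P_l(\xi)=\sum_\nu r_\nu(\xi\cdot\beta^\nu)^l,\qquad
\tilde P_l(\xi)=\tau^{-1}\sum_\nu r_\nu(\xi\cdot U\beta^\nu)^l .$$

Choose $\xi$ so that the $2m$ numbers $\xi\cdot\beta^\nu$, $\xi\cdot U\beta^\nu$ have distinct nonzero squares. As $t$ runs over these numbers, the vectors $(t^3,t^5,\dots,t^{4m+1})$ form a basis of $\C^{2m}$, by Vandermonde's determinant. The vectors $(P_l(\xi))_l$ and $(\tilde P_l(\xi))_l$ are nontrivial combinations of two disjoint parts of this basis, so they are independent. Therefore
$$\Delta=P_l\tilde P_{l'}-P_{l'}\tilde P_l\neq0$$
for some odd $3\le l<l'\le4m+1$. Its degree is at most $8m=2^{n+2}$. Eliminating $\tilde\eta$, or $\eta$, from the equations \eqref{system} for $l$ and $l'$ gives $\Delta(\partial)\eta=\Delta(\partial)\tilde\eta=0$.
\end{proof}

Now fix $\eps,\eps'$. The triples $(S,S',\Psi)$ of Definition \ref{exceptional} form a semialgebraic set, which is a finite union of smooth semialgebraic manifolds \cite[Section 2.9]{BCR}. Its image under $(S,S',\Psi)\mapsto S$ is semialgebraic. By Sard's theorem, it suffices to bound the rank of this projection at each point of each of these manifolds.

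Fix such a point. Let $(S_t,S'_t,\Psi_t)$ be a curve through it in the manifold, and let $\eta,\eta'\in J^k$ be the velocities of $S_t,S'_t$ at $t=0$. The velocity of $\Psi^{-1}\circ\Psi_t$ is a vector field
$$X=X_\beta\cdot\partial_\beta+u(q,\lambda)\cdot\partial_q+w(q,\lambda)\cdot\partial_\lambda .$$
It vanishes at $0$ and satisfies $w(q,0)=0$, so it does not lower weights. Differentiating condition (2) of Definition \ref{exceptional}, we therefore obtain
$$D_\eps\eta-(D_{\eps'}\eta')\circ\Psi\equiv X(G^{\eps'}_{S'}\circ\Psi)\equiv X(G^\eps_S)$$
modulo terms of weight greater than $k$. Restrict this to the set $\partial_\beta G^\eps_S=0$, by substituting
$$\lambda=\lambda(q,\beta)=\partial_\beta D_\eps S=\eps\nabla C(\beta)+O(3).$$
Orders are now counted in $(q,\beta)$. The term containing $X_\beta$ disappears, and we get
\begin{equation}\label{linear}
D_\eps\eta(q,\beta)-D_{\eps'}\eta'(Q,B)=u(q,\lambda)\cdot\partial_qD_\eps S-w(q,\lambda)\cdot\beta+O(k+1).
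\end{equation}
Here, with $A=d\psi(0)$ and $T=T(0)$,
$$Q=Aq+O(2),\qquad B=AT\beta+O(2),\qquad \partial_{q_i}D_\eps S=\eps\kappa_i(\beta)+O(4).$$

Let $\mathcal V\subset J^k\times J^k$ be the vector space of all pairs $(\eta,\eta')$ which satisfy \eqref{linear} for some formal series $u,w$. The rank to be estimated is at most $\dim\mathcal V$.

We claim that, if $(u,w)\ne0$, the series $u\cdot\partial_qD_\eps S-w\cdot\beta$ in $(q,\beta)$ is nonzero and its term of lowest degree belongs to $M$. Let $e$ be the least weight occurring in the series $u_i(q,\lambda)\kappa_i$ and $w_i(q,\lambda)\beta_i$. Let $u_i^0$ and $w_i^0$ be the parts of $u_i$ and $w_i$ of weights $e-3$ and $e-1$. After the substitution there are no terms of degree less than $e$, and the term of degree $e$ is
$$\eps\sum_i u^0_i(q,\eps\nabla C)\,\kappa_i-\sum_i w^0_i(q,\eps\nabla C)\,\beta_i\in M .$$
It is nonzero, because $M$ is free on $\kappa_i,\beta_i$ and the components of $(q,\nabla C)$ are algebraically independent. This proves the claim.

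Suppose that $(\eta,\eta')\in\mathcal V$ has no terms of degree less than $j$, where $j\le k$, and let $\eta_j,\eta'_j$ be its terms of degree $j$. The left side of \eqref{linear} has order at least $j$. By the claim, its term of degree $j$ lies in $M$. With $\tilde\eta_j(q)=\eta'_j(Aq)$, this term is
$$D_\eps\eta_j(q,\beta)-D_{\eps'}\eta'_j(Aq,AT\beta)=D_\eps\eta_j(q,\beta)-D_{\eps'}\tilde\eta_j(q,T\beta).$$
By Lemma \ref{pde}, both $\eta_j$ and $\tilde\eta_j$ are annihilated by an operator $\Delta(\partial)$ which depends only on the chosen point $(S,S',\Psi)$.

Filtering $\mathcal V$ by order, we conclude that $\dim\mathcal V$ is at most twice the dimension of the kernel of $\Delta(\partial)$ on complex polynomials of degree at most $k$. If $\delta=\deg\Delta$, this operator maps them onto the polynomials of degree at most $k-\delta$, since its transpose for the apolar pairing is multiplication by $\Delta\ne0$. Hence
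$$\dim\mathcal V\le2\left[\binom{n+k}{n}-\binom{n+k-\delta}{n}\right],\qquad\delta\le2^{n+2},$$
and Theorem \ref{estimate} follows. \qed

\end{document}
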